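\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Which imitation dynamics eliminate dominated strategies?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mertikopoulos and Viossat showed that strictly dominated strategies can survive under imitation dynamics that systematically favour rare, or frequent, strategies. We replace this sufficient condition by a necessary and sufficient condition for survival on an interior attractor. For imitation by pairwise comparison among four or more strategies, it follows that dominated strategies are eliminated in all games if and only if the dynamics become monotone after a change of variables. Under an advantage to rarity, we also find the optimal bound on the share of agents who keep playing dominated strategies. With $N$ strategies it is $(N-2)/(N-1)$. For four strategies this is $2/3$, where $1/2$ was known.
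\end{abstract}

\maketitle

\section{Introduction}

A population that learns by copying its successful members might be expected to get rid, at the very least, of a strategy that always earns less than another one. Whether it does depends on how the copying is done. This leads to a classification problem: \emph{which imitation dynamics eliminate strictly dominated strategies in every game?} Throughout, both the dominated and the dominating strategy are pure.

The literature offers sufficient conditions on each side. Elimination holds for monotone dynamics, in which per-capita growth rates are ranked as payoffs are (Akin, 1980 \cite{A}; Nachbar, 1990 \cite{N}; Samuelson and Zhang, 1992 \cite{SZ}). It also holds for continuous Hessian dynamics (Mertikopoulos and Sandholm, 2018 \cite{MS}). It fails for a wide class of innovative dynamics (Berger and Hofbauer, 2006 \cite{BH}; Hofbauer and Sandholm, 2011 \cite{HS}).

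The closest work is that of Mertikopoulos and Viossat (2022) \cite{MV}. They consider imitation dynamics under which, at every state, the rarer of two equally successful strategies has an advantage. Their Theorem 1 gives a four-strategy game in which a dominated strategy keeps a frequency close to $1/2$. If the more frequent strategy has the advantage instead, they obtain a frequency close to $1$. For domination by mixed strategies, Hofbauer and Weibull (1996) \cite{HW} characterized elimination within a class of dynamics driven by a function of payoffs. We know of no characterization for domination by pure strategies.

This paper provides one. Monotone dynamics eliminate a strategy $j$ dominated by $i$ because $\ln(x_i/x_j)$ moves in the direction of the payoff difference. Theorem \ref{th:main} shows that, under Continuity and Positive Correlation, the only thing that can prevent survival on an interior attractor is the existence of functions with this property. No systematic advantage is needed for survival: a bias at a single population state is enough. Theorem \ref{th:rigid} shows that, for the usual protocols, these functions fit together into coordinates $y_1,\dots,y_N$ in which the dynamics are monotone. For imitation by pairwise comparison, the existence of such coordinates is equivalent to elimination. Theorem \ref{th:share} returns to the advantage to rarity and gives the optimal bound on the total frequency of dominated strategies.

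In two respects the theorem of \cite{MV} is not subsumed. It lets the dynamics depend on the whole payoff function, whereas ours depend on the current state and payoffs, as do the protocols exhibited there. It also produces an attractor with a large basin, whereas our basins are only shown to be open (but see Section \ref{sec:disc}).

Several ideas are borrowed. Penalizing a twin strategy, and using Positive Correlation to hold solutions near a closed curve, come from \cite{BH,HS}. Choosing payoffs freely as functions of time is the unilateral approach of Viossat (2015) \cite{V} and \cite[Appendix C]{MV}. The alternative between closed curves and monotone functions is familiar from Carath\'eodory's thermodynamics \cite{C} and from the theory of cone fields \cite{BS}. Theorem \ref{th:rigid} is in the spirit of Debreu's additive representation theorem \cite{D}. The proofs rely on none of these results.

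Section \ref{sec:dyn} introduces the dynamics and Section \ref{sec:results} states the results. They are proved in Sections \ref{sec:p1} to \ref{sec:p3}. Section \ref{sec:disc} concludes.

\section{Evolutionary dynamics}\label{sec:dyn}

A single population chooses among strategies $1,\dots,N$. Let $X$ be the simplex of population states and $X^\circ$ its relative interior. Let $T=\{v\in\R^N:\sum_k v_k=0\}$, and write $\bar u$ for the orthogonal projection of $u\in\R^N$ on $T$. The unit vectors of $\R^N$ are $e_1,\dots,e_N$. A \emph{game} is a Lipschitz map $F:X\to\R^N$. Strategy $i$ \emph{strictly dominates} $j$ if $F_i>F_j$ on $X$.

We study dynamics $\dot x=V(x,F(x))$, where $V:X\times\R^N\to T$ always satisfies the following conditions.

\smallskip
\emph{Continuity (C)}: $V$ is Lipschitz on bounded sets.

\emph{No Innovation (NI)}: $V_k(x,\pi)=0$ whenever $x_k=0$.

\emph{Positive Correlation (PC$'$)}: $\pi\cdot V(x,\pi)>0$ unless $\pi$ is constant on the support of $x$.

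\smallskip
A \emph{path} is a solution of $\dot x=V(x,\pi(t))$ on a compact time interval that starts in $X^\circ$, with $\pi(\cdot)$ bounded and measurable. By (C) and (NI), $|V_k|=O(x_k)$, so paths stay in $X^\circ$.

\emph{Pairwise imitation.} The leading example is
\begin{equation}\label{eq:pair}
V(x,\pi)=\sum_{k\ne l}x_kx_l\,\lambda_{kl}(x)\,\varphi(\pi_l-\pi_k)\,(e_l-e_k).
\end{equation}
An agent playing $k$ considers $l$ at rate $x_l\lambda_{kl}(x)$, and then compares payoffs. The $\lambda_{kl}$ are Lipschitz and positive on $X$. The function $\varphi$ is locally Lipschitz and nondecreasing, zero on $(-\infty,0]$ and positive elsewhere. The replicator dynamics correspond to $\lambda_{kl}=1$ and $\varphi(t)=[t]_+=\max(t,0)$.

\emph{Elimination and survival.} An \emph{attractor} is a nonempty set that is the $\omega$-limit of one of its neighborhoods. If a nonempty compact set is forward invariant, and the flow eventually maps it into its interior, then it contains an attractor.

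\begin{definition}
The dynamics \emph{eliminate dominated strategies} if, in every game and from every interior initial condition, the frequency of each strictly dominated strategy tends to $0$. They allow \emph{robust survival} if some game has both a strictly dominated strategy and an attractor contained in $X^\circ$.
\end{definition}

In the second case, the dominated strategy stays bounded away from extinction for an open set of initial conditions.

\begin{definition}\label{def:wide}
The dynamics are \emph{monotone in the wide sense} if for all $i\ne j$ there is a continuous function $H_{ij}=-H_{ji}$ on $X^\circ$ that is strictly increasing in the direction $e_i-e_j$, and nondecreasing along every path on which $\pi_i\ge\pi_j$.
\end{definition}

For monotone dynamics one may take $H_{ij}=\ln(x_i/x_j)$. Note that $H_{ij}$ is constant along paths on which $\pi_i=\pi_j$.

\section{Survival and elimination results}\label{sec:results}

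We assume from now on that $N\ge4$.

\subsection{A necessary and sufficient condition}

\begin{theorem}\label{th:main}
The dynamics allow robust survival if and only if they are not monotone in the wide sense. The game may then be chosen with polynomial payoffs.
\end{theorem}

The proof yields a test that involves only one population state.

\begin{corollary}\label{cor:test}
Let $i\ne j$, let $x\in X^\circ$, and let $U$ be a neighborhood of $x$.
\begin{enumerate}
\item[a)] If the vectors $V(x,\pi)$ with $\pi_i=\pi_j$ span $T$, then some game in which one of $i,j$ strictly dominates the other has an attractor in $U$.
\item[b)] If $V_j(x,\pi)/x_j\ge V_i(x,\pi)/x_i$ whenever $\pi_i=\pi_j$, strictly for at least one such $\pi$, then some game in which $i$ strictly dominates $j$ has an attractor in $U$.
\end{enumerate}
\end{corollary}

To compare with \cite{MV}, consider the following condition.

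\smallskip
\emph{Advantage to Rarity (AR)}: there is $\sigma\in\{-1,1\}$ such that, whenever $x\in X^\circ$, $\pi_k=\pi_l$ and $x_k<x_l$, we have $V_k/x_k\ge V_l/x_l$, with strict inequality if $\sigma(V_k+V_l)<0$.

\smallskip
This follows from the condition of the same name in \cite{MV}, since a pair of strategies that loses mass imitates others, and a pair that gains mass is imitated. Under (AR), Corollary \ref{cor:test} b) applies at every interior state with $x_j<x_i$: by (PC$'$), the inequality is strict for $\pi=-\sigma(e_i+e_j)$. Under an advantage to frequency it applies in the same way when $x_j>x_i$. Taking $x$ close to $(e_i+e_j)/2$ or to $e_j$ recovers the frequencies $1/2-\eta$ and $1-\eta$ of \cite[Theorem 1]{MV}, without the assumption (Im) made there.

\subsection{Monotonicity after a change of variables}

The next result uses one more condition.

\smallskip
\emph{Displacement (D)}: there is $\sigma\in\{-1,1\}$ such that $\sigma V_l(x,\sigma e_k)<0$ for all $x\in X^\circ$ and $l\ne k$.

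\smallskip
For $\sigma=1$ this says that a strategy that beats all others, these being tied, displaces each of them. This holds for \eqref{eq:pair} and for imitation of above-average strategies. For imitation driven by below-average payoffs, (D) holds with $\sigma=-1$. So it holds for all three families of protocols in \cite[Proposition 4]{MV}.

\begin{theorem}\label{th:rigid}
Under (D), the following are equivalent.
\begin{enumerate}
\item[(i)] The dynamics do not allow robust survival.
\item[(ii)] There is a homeomorphism $y$ from $X^\circ$ onto an open subset of $T$ such that Definition \ref{def:wide} holds with $H_{ij}=y_i-y_j$.
\end{enumerate}
For the pairwise imitation dynamics \eqref{eq:pair}, they are also equivalent to:
\begin{enumerate}
\item[(iii)] The dynamics eliminate dominated strategies.
\end{enumerate}
\end{theorem}

The change of variables cannot be dispensed with. Take $\lambda_{kl}=\mu(x_k)\mu(x_l)$ and $\varphi(t)=[t]_+$. Up to a change of speed, these are Hessian dynamics \cite{MS}, and in general they are not monotone. They satisfy (ii), with $y$ the projection on $T$ of $\big(\int_{1/2}^{x_k}dt/(t\mu(t))\big)_k$.

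\begin{corollary}\label{cor:fair}
The dynamics \eqref{eq:pair} allow robust survival as soon as $\lambda_{kl}(x)\ne\lambda_{lk}(x)$ for one pair of strategies and one interior state. If the rates have the form $\lambda_{kl}=\lambda_k(x)$, or the form $\lambda_{kl}=\lambda_l(x)$, then dominated strategies are eliminated if and only if $\lambda_1=\dots=\lambda_N$.
\end{corollary}

\subsection{How many agents can play dominated strategies?}

\begin{theorem}\label{th:share}
\leavevmode
\begin{enumerate}
\item[a)] Assume (AR) and let $\eta>0$. There is a game in which strategy $1$ strictly dominates strategies $2,\dots,N-1$, with an interior attractor on which
\[x_2+\dots+x_{N-1}>\frac{N-2}{N-1}-\eta .\]
\item[b)] The dynamics \eqref{eq:pair} with $\lambda_{kl}=1+x_k$ and $\varphi(t)=[t]_+$ satisfy (AR). In every game, along every interior solution, the total frequency of strictly dominated strategies is eventually at most $(N-2)/(N-1)$. The frequency of each of them is eventually at most $1/2$.
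\end{enumerate}
\end{theorem}

The protocol in b) is Example 3 of \cite{MV} with $m=2$. Thus the bound $1/2$ of \cite{MV} is optimal for a single strategy. But in four-strategy games the dominated strategies together can approach $2/3$, and this is optimal.

\section{Proof of Theorem \ref{th:main}}\label{sec:p1}

\subsection{Sketch of proof}

Fix $i\ne j$, and let
\[d=(e_i-e_j)/\sqrt2,\qquad \Pi=\{\pi\in\R^N:\pi_i>\pi_j\}.\]
A \emph{gain of $j$ over $i$} is a path with $\pi_i\ge\pi_j$ that leads from some state $p$ to $p-\delta d$, with $\delta>0$. Its net effect is to move agents from $i$ to $j$, although $j$ never earned more.

If there is a gain, we close it into a loop and build a game that traps solutions in a thin tube around this loop. Where the loop follows the gain, the tube must widen, because nearby solutions may drift apart. Where the loop moves in the direction $d$, Positive Correlation lets us narrow the tube again while keeping $j$ dominated. If neither strategy has a gain over the other, the paths with $\pi_i=\pi_j$ sweep out a family of hypersurfaces. These are the level sets of $H_{ij}$.

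\subsection{The game}

\begin{proposition}\label{prop:game}
Let $U\subset X^\circ$ be open and convex, and suppose it contains a gain of $j$ over $i$. Then there are a polynomial game $F:X\to\Pi$ and a compact set $R\subset U$ with nonempty interior such that $V(x,F(x))$ points strictly into $R$ on $\partial R$. In particular, $R$ contains an attractor.
\end{proposition}

\begin{proof}
We use only (C) and (PC$'$) on $U$. Let $K\subset U$ be compact and convex, with the gain in its interior. By (PC$'$) and compactness, there is $\kappa\in(0,1)$ such that
\begin{equation}\label{eq:kappa}
\xi\cdot V(x,\xi+\theta d)>0\quad\text{for all }x\in K,\ \theta\in[0,\kappa]\text{ and unit vectors }\xi\in T .
\end{equation}

\step{Step 1. A closed curve.}
Approximate the payoffs along the gain, in $L^1$, by a step function with values $u_1,\dots,u_m\in\Pi$, where $m\ge3$ and $u_1=u_m=d$. Starting from $p$, follow the fields $V(\cdot,u_k)$ in turn for the corresponding durations $\tau_k>0$. Between consecutive arcs, insert a very short segment of direction $d$. By Gronwall's lemma, we can make this curve stay in $\operatorname{int}K$ and end arbitrarily close to $p-\delta d$. Close it with a segment ending at $p$.

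We obtain arcs $A_k$ from $a_k$ to $b_k$ and segments $S_k$ from $b_k$ to $a_{k+1}$, with indices modulo $m$. The unit direction $v_k$ of $S_k$ satisfies
\begin{equation}\label{eq:steep}
|v_k-d|<\kappa/2,\qquad u_k\cdot v_k>0,\qquad u_{k+1}\cdot v_k>0 .
\end{equation}

\step{Step 2. Making the curve simple.}
Keep the $u_k$ and $\tau_k$ fixed, and let the points $a_k$ vary independently in small balls, so that \eqref{eq:steep} persists. The function $u_k\cdot x$ increases strictly along $S_{k-1}$, $A_k$ and $S_k$ in turn, so these three pieces form a simple arc.

Any other piece does not depend on $a_k$. It meets $A_k$ only if $a_k$ lies in its image under the backward flow of $V(\cdot,u_k)$ over the times $[0,\tau_k]$. This set is a Lipschitz image of a rectangle, so it is null because $\dim X\ge3$.

Finally, let $l\notin\{k-1,k,k+1\}$. Then $S_l$ and $b_k$ do not depend on $a_{k+1}$. If $b_k\notin S_l$, then $S_k$ meets $S_l$ only for $a_{k+1}$ in a plane through $b_k$ and $S_l$. By Fubini's theorem, almost every choice of $(a_1,\dots,a_m)$ gives a simple closed curve. Fix such a choice.

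\step{Step 3. The tube.}
Parametrize the curve by a periodic map $\Gamma$, with $\Gamma'=V(\Gamma,u_k)$ on $A_k$ and $\Gamma'=v_k$ on $S_k$. Call the $2m$ junctions \emph{corners}. Choose a smooth periodic map $u(t)$ that equals $u_k$ on a neighborhood of the parameter interval of $A_k$, and lies in $[u_k,u_{k+1}]$ along $S_k$.

Then $u\cdot\Gamma'$ has a positive lower bound. So, for $x$ near $\Gamma(t_0)$, the derivative of $t\mapsto u(t)\cdot(x-\Gamma(t))$ is negative and bounded away from $0$ near $t_0$. Since $\Gamma$ is simple, every $x$ near the curve has a unique expression
\[x=\Gamma(t)+n,\qquad n\in T\text{ small},\qquad u(t)\cdot n=0 .\]
The coordinates $(t,n)$ are Lipschitz in $x$. They are $C^1$ on each side of the hyperplanes that correspond to corners, and $\nabla t=\bar u/(u\cdot\Gamma'-u'\cdot n)$.

Given a small, smooth, positive periodic function $r$, let $R=\{|n|\le r(t)\}$. Write $\hat n=n/|n|$. On $\partial R$, the gradient of $r(t)-|n|$ is the inward normal
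\[\nu=(r'+\hat n\cdot\Gamma')\nabla t-\hat n .\]
Since $\hat n\perp\nabla t$, we have $|\nu|\ge1$. Since $\nabla t\cdot\Gamma'=1+O(r)$, we also have
\begin{equation}\label{eq:nu}
\nu\cdot\Gamma'=r'+O(r),
\end{equation}
uniformly for bounded $r'$. Let $\hat\nu=\nu/|\nu|$.

\step{Step 4. The payoffs.}
Call $\pi$ \emph{admissible} at $x\in\partial R$ if $\pi\in\Pi$ and $\nu\cdot V(x,\pi)>0$. At a corner we require this for both one-sided values of $\nu$.

a) \emph{Near the corners of $A_k$.} As $r'\to+\infty$, $\hat\nu$ tends uniformly to $\bar u_k/|\bar u_k|$. By (PC$'$), every $\pi$ on the segment from $u_k$ to $\bar u_k/|\bar u_k|$ satisfies $u_k\cdot V(x,\pi)>0$ on $K$. Hence there is $\Lambda>0$ such that, when $r'\ge\Lambda$, the whole segment $[u_k,\hat\nu]$ is admissible. By \eqref{eq:kappa}, so is $[\hat\nu,\hat\nu+\kappa d]$. From now on we require $|r'|\le3\Lambda$.

b) \emph{Along $A_k$.} Here $V(x,u_k)=\Gamma'+O(r)$. By \eqref{eq:nu}, there is $L>0$ such that $u_k$ is admissible whenever $r'>Lr$.

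c) \emph{Along $S_k$.} Suppose that $r$ is small and $r'\ge-\kappa/4$. Then $\hat\nu\cdot v_k>-\kappa/2$ by \eqref{eq:nu}, so $\hat\nu\cdot d>-\kappa$ by \eqref{eq:steep}. Thus $\hat\nu+\kappa d\in\Pi$, and this vector is admissible by \eqref{eq:kappa}.

These requirements on $r$ are compatible. Take a smooth positive periodic function $f$ with $f'>Lf$ on the arcs. Take a smooth periodic function $b$ with values in $[0,1]$, equal to $1$ near the corners, with mean $b_0\le\ep^2$. For small $\ep$, the function
\[r(t)=\ep f(t)+2\Lambda\int_0^t(b-b_0)\]
meets all of them, since $r=\ep f+O(\ep^2)$ and $r'=2\Lambda b+\ep f'+O(\ep^2)$.

On $\partial R$, let $F=u_k$ along $A_k$ and slightly beyond its corners. Let $F=\hat\nu+\kappa d$ along the segments, except near their ends. There, within the zone where $r'\ge\Lambda$, interpolate between the two values through $\hat\nu$, as allowed by a). This gives a continuous admissible map on the compact set $\partial R$. Extend it to a continuous map $X\to\Pi$ by Tietze's theorem, and approximate it uniformly by a polynomial map. All the inequalities are strict, so they persist.
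\end{proof}

\subsection{Formal proof of Theorem \ref{th:main}}

Call a path with $\pi_i=\pi_j$ a \emph{twin path}. Let $w(x)=(x_k)_{k\ne i,j}$ and $z(x)=x_i/(x_i+x_j)$. Then $(w,z)$ identifies $X^\circ$ with $W\times(0,1)$, where $W=\{w:w_k>0,\ \sum_k w_k<1\}$.

\begin{claim}\label{cl:steer}
Each point of $W$ is the center of a ball $B$ with the following property. If $x\in X^\circ$ and $w(x),w'\in B$, then a twin path of length $O(|w'-w(x)|)$ leads from $x$ to a state where $w=w'$. Consequently, twin paths from any interior state reach every value of $w$.
\end{claim}

\begin{proof}
Choose $B$ so that the concentric closed ball $B'$ of three times the radius lies in $W$. Use the payoffs $\pi_i=\pi_j=0$ and $(\pi_k)_{k\ne i,j}=(w'-w)/|w'-w|$. Such vectors are not constant on the support of any $x\in X$ with $w(x)\in B'$. By (PC$'$) and compactness, $\frac{d}{dt}|w-w'|=-\pi\cdot V\le-c$ for some $c>0$ depending only on $B$. So $w'$ is reached within time $|w'-w(x)|/c$, at bounded speed. The last assertion follows because $W$ is connected.
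\end{proof}

\begin{claim}\label{cl:H}
If neither of $i,j$ has a gain over the other, then there is a function $H_{ij}=-H_{ji}$ as in Definition \ref{def:wide}.
\end{claim}

\begin{proof}
Write $p\sim q$ if a twin path leads from $p$ to $q$. If $p\sim p'$ and $w(p)=w(p')$, then $p=p'$, since otherwise there would be a gain. By Claim \ref{cl:steer}, every twin path from $p$ can be continued until $w=w(p)$, and it is then back at $p$. So $\sim$ is an equivalence relation.

By Claim \ref{cl:steer} again, each class is the graph $z=f(w)$ of a continuous function on $W$. These graphs are disjoint and $W$ is connected, so they are ordered. Fix $w_0\in W$, and let $H_{ij}$ equal $f(w_0)$ on the graph of $f$. This function is strictly increasing in $z$. It is continuous, because the sets above and below each graph are open.

Now let a path with $\pi_i\ge\pi_j$ lead from $p$ to $q$. Continue it by a twin path to a state $p'$ with $w(p')=w(p)$. As $j$ has no gain over $i$, we have $z(p')\ge z(p)$. Hence $H_{ij}(q)=H_{ij}(p')\ge H_{ij}(p)$. The same argument applies to $H_{ji}=-H_{ij}$.
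\end{proof}

If the dynamics are not monotone in the wide sense, Claim \ref{cl:H} provides a gain for some pair of strategies. Proposition \ref{prop:game} then gives robust survival.

Conversely, suppose that the $H_{ij}$ exist, that $F_i>F_j$, and that $A\subset X^\circ$ is an attractor. Let $p$ maximize $H_{ij}$ on $A$. For small $\delta>0$, the solution from $p+\delta d$ converges to $A$. But along this solution $H_{ij}\ge H_{ij}(p+\delta d)>\max_AH_{ij}$, a contradiction. \qed

\begin{proof}[Proof of Corollary \ref{cor:test}]
Let $E\subset T$ be the convex cone generated by the vectors $V(x,\pi)$ with $\pi_i=\pi_j$. Then $w(E)=\R^{N-2}$. Otherwise a separating vector, completed by $\pi_i=\pi_j=0$, would contradict (PC$'$). So for each $v\in E$ there is $v'\in E$ with $v+v'\in\R d$.

In case a), take $v$ interior to $E$. Then $v+v'$ is interior too, so $E$ contains $\beta d$ for some $\beta\ne0$. In case b), the linear form $v\mapsto v_j/x_j-v_i/x_i$ is nonnegative on $E$ and positive at some $v\in E$. For this $v$ we get $v+v'=\beta d$ with $\beta<0$.

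Write $\beta d=\sum_at_aV(x,\pi^a)$ with $t_a>0$ and $\pi^a_i=\pi^a_j$. Applying each $\pi^a$ for a time $\ep t_a$ leads from $x$ to $x+\ep\beta d+O(\ep^2)$. By Claim \ref{cl:steer}, a further twin path of length $O(\ep^2)$ restores the value $w(x)$. For small $\ep$ this is a gain within a small ball around $x$. It is a gain of $j$ over $i$ if $\beta<0$, and of $i$ over $j$ if $\beta>0$. Apply Proposition \ref{prop:game}.
\end{proof}

\section{Proof of Theorem \ref{th:rigid}}\label{sec:p2}

Theorem \ref{th:main} shows that (ii) implies (i), and clearly (iii) implies (i). For the other implications we use two facts about a locally Lipschitz function $H$ and a continuous vector field $G$. First, if $H$ is constant along the solutions of $G$, then $\nabla H\cdot G=0$ wherever $H$ is differentiable. Second, if $\nabla H\cdot G\ge g$ almost everywhere (a.e.), with $g$ continuous, then $H$ grows at rate at least $g$ along \emph{every} solution of $G$. The second fact follows by mollifying $H$.

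\subsection{The change of variables}

Assume (i), so that the $H_{kl}$ exist. Let $Y_k(x)=\sigma V(x,\sigma e_k)$, with $\sigma$ as in (D). The matrix with columns $Y_k(x)$ has negative off-diagonal entries and zero column sums. By the Perron--Frobenius theorem, its kernel is spanned by a positive vector. So any $N-1$ of the $Y_k(x)$ form a basis of $T$. Moreover, $H_{kl}$ is nondecreasing along the flow of $Y_k$, and constant along the flow of $Y_m$ for $m\ne k,l$.

Call a map $y$ from an open subset of $X^\circ$ to $T$ \emph{adapted} if it is locally bi-Lipschitz and, for every $m$, the vector $Dy\,Y_m$ is a.e.\ a positive multiple of $\bar e_m$.

\step{Step 1. Lipschitz versions of the $H_{kl}$.}
Fix $p\in X^\circ$ and $k\ne l$. For small $t=(t_m)_{m\ne l}$, let $\Psi(t)$ be the point reached from $p$ by following first $Y_k$ for time $t_k$, and then each $Y_m$, $m\ne k,l$, for time $t_m$, in a fixed order. Since the fields are Lipschitz,
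\[\Psi(t)-\Psi(t')=\sum_{m\ne l}(t_m-t'_m)Y_m(p)+o(|t-t'|)\quad\text{as }t,t'\to0 .\]
By the Lipschitz inverse function theorem, $\Psi$ is a bi-Lipschitz map onto a neighborhood of $p$. Let $h_{kl}$ be the coordinate $t_k$ of $\Psi^{-1}$.

Near $p$, $H_{kl}$ is a nondecreasing function of $h_{kl}$. This function is strictly increasing, since $H_{kl}$ is not constant on any open set. As $x\to p$ through points of differentiability, $\nabla h_{kl}\cdot Y_k\to1$, while $\nabla h_{kl}\cdot Y_m=0$ for $m\ne k,l$. Hence $\nabla h_{kl}\cdot Y_l$ has a negative limit.

\step{Step 2. Adapted maps exist locally.}
By Step 1, the functions $h_k=h_{kN}$, $k<N$, are bi-Lipschitz coordinates near $p$. We work in a small box for these coordinates. Almost everywhere, $Y_k$ is a positive multiple of $\partial_k=\partial/\partial h_k$ for $k<N$, and $Y_N=-\sum_{k<N}c_k\partial_k$, where the $\ln c_k$ are bounded and measurable.

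Let $k,l<N$ be distinct. The function $h_{kl}$ depends only on $(h_k,h_l)$. Almost everywhere, $\partial_kh_{kl}>0$ and
\[c_k\,\partial_kh_{kl}+c_l\,\partial_lh_{kl}=0 .\]
So $g_{kl}=\ln(c_k/c_l)$ is a.e.\ a function of $(h_k,h_l)$ alone.

Since $N\ge4$, for $1<k<N$ there is a third index $m<N$, and $g_{k1}=g_{km}-g_{1m}$. Freezing $h_m$ at a typical value gives $g_{k1}=\alpha_k(h_k)-\gamma_k(h_1)$ a.e., with $\alpha_k$ and $\gamma_k$ bounded and measurable. For $k,l>1$, the function $g_{kl}=g_{k1}-g_{l1}$ does not depend on $h_1$. So the $\gamma_k$ differ by constants, and we may take them all equal to one function $\alpha_1$.

Then $c_ke^{-\alpha_k(h_k)}$ is a.e.\ independent of $k<N$. Set $y_k=\int_0^{h_k}e^{-\alpha_k}$ for $k<N$ and $y_N=0$, and project on $T$. The resulting map is adapted.

\step{Step 3. A global adapted map.}
Let $y$ and $y'$ be adapted near a point. The derivative of $y'\circ y^{-1}$ a.e.\ has all of $\bar e_1,\dots,\bar e_N$ as eigenvectors, with positive eigenvalues. It is therefore a positive scalar. In linear coordinates on $T$, each component of $y'\circ y^{-1}$ thus depends only on its own variable, and all components have the same derivative. This derivative must be constant. Hence $y'=cy+v$ locally, with constants $c>0$ and $v\in T$.

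The germs of adapted maps therefore form a covering space of $X^\circ$. As $X^\circ$ is simply connected, there is an adapted map $y$ on all of $X^\circ$.

The function $y_k-y_l$ is constant along $Y_m$ for $m\ne k,l$, and strictly increasing along $Y_k$. So it is locally a strictly increasing function of $h_{kl}$, hence of $H_{kl}$. It inherits the two properties in Definition \ref{def:wide}, which are local.

\step{Step 4. The map is injective.}
Where $Dy$ exists, define a matrix $M$ by $M\xi=(Dy)^{-1}\bar\xi$. Its rows and columns sum to zero, and its columns are a.e.\ positive multiples of the $Y_m$. So its off-diagonal entries are negative, and locally bounded away from $0$. Since
\[\xi\cdot M\xi=-\tfrac12\sum_{k\ne l}M_{kl}(\xi_k-\xi_l)^2,\]
the quadratic form $v\cdot Dy\,v$ is a.e.\ positive definite on $T$, locally uniformly. Thus $v\cdot y$ increases strictly along every segment of direction $v\ne0$. So $y$ is injective, and by invariance of domain it is a homeomorphism onto an open set. This proves (ii).

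\subsection{Elimination under pairwise imitation}

Consider \eqref{eq:pair}, assume (i), and let $y$ be the map just constructed. Let $F_i\ge F_j+\ep$ on $X$, with $\ep>0$, and let $H=y_i-y_j$.

\begin{claim}\label{cl:rate}
There is $c>0$ such that $\nabla H\cdot V(x,F(x))\ge c\,x_ix_j|\nabla H|$ a.e.
\end{claim}

\begin{proof}
Let $a=\nabla H(x)\in T$, so that $a_i\ge a_j$. For $k\ne i,j$, the equation $a\cdot Y_k=0$ reads $\sum_{l\ne k}x_l\lambda_{lk}(a_k-a_l)=0$. So $a_k$ is an average of the other $a_l$ with positive weights. Hence $a_j\le a_k\le a_i$ for all $k$, and $|a|\le\sqrt N(a_i-a_j)$.

Let $\pi=F(x)$, and let $\tilde\pi$ be obtained by lowering $\pi_i$ to $\pi_j$. Then $a\cdot V(x,\tilde\pi)=0$. Since $\varphi$ is nondecreasing, $V(x,\pi)-V(x,\tilde\pi)$ is a nonnegative combination of the vectors $e_i-e_l$. The coefficient of $e_i-e_j$ is $x_ix_j\lambda_{ji}\varphi(\pi_i-\pi_j)$. Thus $a\cdot V(x,\pi)\ge x_ix_j\lambda_{ji}\varphi(\ep)(a_i-a_j)$.
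\end{proof}

It remains to control $H$ near the boundary. For $k\ne i,j$, let
\[Z_k=\frac{Y_k}{\varphi(1)x_k}=\sum_{l\ne k}x_l\lambda_{lk}(e_k-e_l).\]
This field is Lipschitz on $X$, and its forward flow preserves $X^\circ$ and $H$. Let $\Xi$ be the composition of the time-one maps of these $N-2$ fields. Then $\Xi$ is bi-Lipschitz onto its image, and $H\circ\Xi=H$. The $\lambda_{lk}$ are bounded above and away from $0$. So there is $c_0>0$ such that $\Xi$ multiplies $x_i$ and $x_j$ by factors in $[c_0,1]$, and makes all other frequencies at least $c_0$.

Suppose that $x_j(t)\not\to0$ along an interior solution. Speeds are bounded, so for some $\delta>0$ the set of times at which $x_j>\delta$ has infinite measure. At these times $w(\Xi(x))$ lies in a fixed compact subset of $W$, and $H(\Xi(x))\ge H(x(0))$. By Claim \ref{cl:steer}, the level set of $H$ through $x(0)$ is the graph of a continuous positive function on $W$. So $z(\Xi(x))$ is bounded away from $0$, and $x_i>\delta'$ at these times, for some $\delta'>0$.

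The map $\Xi$ sends $O=\{x\in X^\circ:x_i>\delta',\ x_j>\delta\}$ into a compact subset of $X^\circ$. Since $H=H\circ\Xi$ and $y$ is locally bi-Lipschitz, $H$ is bounded on $O$, and $|\nabla H|$ is a.e.\ bounded away from $0$ there. By Claim \ref{cl:rate}, $H(x(t))$ grows at a fixed positive rate during the infinite time spent in $O$, and it never decreases. This contradicts the bound on $H$ in $O$, and proves (iii). \qed

\begin{proof}[Proof of Corollary \ref{cor:fair}]
Suppose that there is no robust survival, and fix $x\in X^\circ$. By Corollary \ref{cor:test} a), the vectors $V(x,\pi)$ with $\pi_i=\pi_j$ lie in the span of the $N-2$ independent vectors $Y_m$, $m\ne i,j$.

Fix $k$ and $i\ne k$, and expand $V(x,-e_k)$ in the basis $(Y_m)_{m\ne i}$. The coefficient of each $Y_j$ with $j\ne k$ vanishes, so $V(x,-e_k)$ is parallel to $Y_k$. Comparing $l$-th coordinates shows that $\lambda_{kl}/\lambda_{lk}$ is a number $\gamma_k>0$ independent of $l$. Then $\gamma_k\gamma_l=1$ for all $k\ne l$, so every $\gamma_k$ equals $1$.

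This proves the first assertion, and the necessity in the second. Conversely, if all the $\lambda_{kl}$ coincide, Definition \ref{def:wide} holds with $H_{ij}=\ln(x_i/x_j)$, and Theorem \ref{th:rigid} gives elimination.
\end{proof}

\section{Proof of Theorem \ref{th:share}}\label{sec:p3}

\subsection{The game}

Let $J=\{2,\dots,N-1\}$. We make the frequency of strategy $N$ go back and forth, which by (AR) raises the ratios $x_k/x_1$, $k\in J$. At the end of each round, penalties bring these ratios back to their initial values. We first do this with $F_k\le F_1$ for $k\in J$, and then make the domination strict.

Fix $p\in X^\circ$ close to $(\frac1{N-1},\dots,\frac1{N-1},0)$, with $p_k=\gamma p_1$ for all $k\in J$ and some $\gamma<1$. It suffices to produce an attractor in an arbitrarily small neighborhood of $p$. With $\sigma$ as in (AR), let
\[u=\sigma e_N,\qquad s=u\cdot x,\qquad s_0=u\cdot p,\qquad q_k=\frac{x_k}{1-x_N}\quad(k<N).\]

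At $(p,u)$, the strategies of $J$ have a common per-capita growth rate, by (AR) and continuity. This rate is at least that of strategy $1$. If the two rates were equal, then $\sigma V_N>0$ would give $\sigma(V_1+V_2)<0$, contradicting (AR). So near $p$, the payoff $u$ makes every ratio $x_k/x_1$, $k\in J$, increase at a positive rate.

Let $P=q_2(p)$, fix $P'\in(P,\frac1{N-2})$ close to $P$, and define
\[Q=\{x\in X^\circ:x_k\ge\gamma x_1\ \forall k\in J\},\qquad Q'=\{x\in Q:q_k<P'\ \forall k\in J\}.\]
On $Q$ we have $q_1\le q_1(p)$, and $\sum_{k<N}q_k=1$. Therefore
\begin{equation}\label{eq:corner}
|q(x)-q(p)|=O\big(\max_{k\in J}[q_k-P]_+\big)\quad\text{on }Q .
\end{equation}

\step{Step 1. Turning around.}
Let $u'$, $v$ and $(1,\dots,1)$ be linearly independent. Let $a$ be near $p$, and let $\varrho>0$ be small. Put $\alpha=u'\cdot(x-a)$ and $\beta=v\cdot(x-a)-\varrho$. Let $(r,\theta)$ be the polar coordinates of $(\alpha,\beta)$, and use the payoffs
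\[F=(\alpha v-\beta u')/r .\]
By (PC$'$), $r\dot\theta=F\cdot V$ has a positive lower bound near $p$, independent of $\varrho$. So $|dx/d\theta|=O(r)$. As $\theta$ goes from $-\pi/2$ to $\pi/2$, $\ln r$ changes by $O(1)$, and the solution from $a$ travels a distance $O(\varrho)$.

We call this arc a \emph{$(u',v)$-turn}. It starts with payoff $u'$ and ends with payoff $-u'$. Between its ends, $\alpha>0$. It ends with the same value of $u'\cdot x$ as at the start, and with a larger value of $v\cdot x$.

\step{Step 2. A round trip.}
Take $\Delta>0$ small and $\varrho\ll\Delta$. Starting from $p$, follow four arcs:
\begin{enumerate}
\item a $(-u,e_1)$-turn;
\item an arc $A$ with payoff $u$, until $s=s_0+\Delta$;
\item a $(u,-e_2)$-turn;
\item an arc $B$ with payoff $-u$, until $s=s_0$.
\end{enumerate}
All these payoffs satisfy $F_k\le F_1$ for $k\in J$, and the total length is $O(\Delta)$.

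The arc $A$ starts outside $Q$, because the first turn raises $q_1$. Each ratio $x_k/x_1$ gains an amount of order $\Delta$ on $A$, changes by $O(\varrho)$ in the turns, and does not decrease on $B$. So $B$ ends in the interior of $Q'$.

The curve is simple. Indeed, apart from their ends, the turns lie in $\{s<s_0\}$ and $\{s>s_0+\Delta\}$. The ratio $x_3/x_1$ increases strictly on $A$. It does not decrease afterwards, since $F_3=F_1$ there (this uses $N\ge4$). So $B$ could meet $A$ only at the end of $A$. The only point of $B$ with that value of $s$ is its start, where $x_2$ is smaller.

The four formulas thus define a Lipschitz map $F$ near the curve. Let $\Sigma$ be a small closed ball around $p$ in the hyperplane $\{s=s_0\}$. The solutions from $\Sigma$ follow four nearby arcs. If $\tau>0$ is small, then within the slab $Z=\{s_0\le s\le s_0+\tau\}$ their second arcs avoid $Q$, and their fourth arcs lie in $Q'$.

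\step{Step 3. Resetting the ratios.}
We redefine $F$ on $Z\cap Q'$. Let $G$ be a smooth function on $[0,P')$ that vanishes on $[0,P]$, has positive derivative on $(P,P')$, and tends to $+\infty$ at $P'$. Let $\psi\ge0$ be smooth, and positive exactly on $(s_0,s_0+\tau)$. Let it increase up to the midpoint of this interval, where it has a large value $M$, and decrease afterwards. Set
\[g=\sum_{k\in J}G(q_k),\qquad \chi=-s-\psi(s)g,\qquad F=\frac{\nabla\chi}{|\nabla\chi|},\]
where the gradient is taken in $\R^N$.

This gradient never vanishes: if its components in $J$ are zero, then $g=0$ or $\psi=\psi'=0$, and it equals $-u$. We have $F_1=0\ge F_k$ for $k\in J$, with equality if $q_k\le P$. On both faces of $Z$ we have $F=-u$, which matches Step 2. The closure of $Z\cap Q'$ lies in a fixed compact subset of $X^\circ$. So (PC$'$) gives $\dot\chi\ge c|\nabla\chi|$, with $c>0$ independent of $\tau$ and $M$.

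Consider a solution entering $Z\cap Q'$ at $s=s_0+\tau$. At a point of $Q$ where $x_k=\gamma x_1$, we have $q_k\le P$. So $F_k=F_1$ there, and (AR) gives $\frac{d}{dt}(x_k/x_1)\ge0$. By Nagumo's invariance theorem, the solution does not leave $Q$.

Since $\chi$ increases strictly, $\psi g=-s-\chi\le\tau$. Also, $s\le-\chi$ stays bounded away from $s_0+\tau$ after any positive time. So $g$ remains bounded in the upper half of the slab. On the middle hyperplane, $g\le\tau/M$, so \eqref{eq:corner} gives $q\to q(p)$ as $M\to\infty$. In the lower half, $\partial\chi/\partial s\le-1$ at fixed $q$, so $|\nabla\chi|$ has a positive lower bound independent of $\tau$ and $M$. As $\chi$ can increase by at most $\tau$, each stay in the lower half lasts $O(\tau)$, and covers a distance $O(\tau)$.

For $\tau$ small and $M$ large, the solution therefore stays in a compact subset of $Z\cap Q'$, on which $\dot\chi$ is bounded away from $0$. So it leaves through $\{s=s_0\}$, and it does so in the relative interior of $\Sigma$.

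\step{Step 4. Strict domination.}
All solutions from $\Sigma$ now return transversally to the relative interior of $\Sigma$. They sweep out a compact set, on which $F$ is Lipschitz. Extend $F$ to a Lipschitz map on $X$, and replace $F_k$ by $\min(F_k,F_1)-\ep$ for $k\in J$. For $\ep=0$ this does not affect these solutions.

By continuous dependence, the return property persists for small $\ep>0$. The compact set swept out from $\Sigma$ is then forward invariant, and the flow eventually maps it into its interior. So it contains an attractor. By \eqref{eq:corner}, this attractor is as close to $p$ as we wish if $P'-P$, and then $\Delta$, are chosen small. This proves a).

\subsection{Optimality}

For the dynamics in b),
\[\frac{V_k}{x_k}=\sum_mx_m(1+x_m)[\pi_k-\pi_m]_+-(1+x_k)\sum_mx_m[\pi_m-\pi_k]_+ .\]
If $\pi_k=\pi_l$, then $V_k/x_k-V_l/x_l=(x_l-x_k)\sum_mx_m[\pi_m-\pi_k]_+$. The last sum is positive when $V_k+V_l<0$. So (AR) holds with $\sigma=1$.

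Let $F_i\ge F_j+\ep$ with $\ep>0$. Whenever $x_j\ge x_i$, the same formula gives
\[\frac{V_i}{x_i}-\frac{V_j}{x_j}\ge\sum_mx_m\big([\pi_i-\pi_m]_+-[\pi_j-\pi_m]_++[\pi_m-\pi_j]_+-[\pi_m-\pi_i]_+\big)=\pi_i-\pi_j\ge\ep .\]
So from some time on $x_j\le x_i$, and hence $x_j\le1/2$.

Let $S$ be the total frequency of the dominated strategies. Each of them is dominated by an undominated strategy, so it eventually has frequency at most $1-S$. If at most $N-2$ strategies are dominated, then $S\le(N-2)(1-S)$, which is the required bound. Otherwise a single strategy $i$ dominates all the others, by some margin $\ep>0$. Then $\dot x_i\ge\ep x_i(1-x_i)$, and $S\to0$. \qed

\section{Discussion}\label{sec:disc}

\emph{Four strategies are needed.} By (PC$'$), a game with a strictly dominated strategy has no interior rest point. If $N\le3$, a nonempty compact invariant subset of $X^\circ$ would force such a rest point, by Poincar\'e--Bendixson theory. So robust survival never occurs with fewer than four strategies, whatever the dynamics.

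\emph{Large sets of initial conditions.} Suppose that the hypothesis of Corollary \ref{cor:test} b) holds on an open set $\Omega\subset X^\circ$. Then, in a single game, $j$ can be made to survive from all of $\Omega$ except a set of arbitrarily small measure. Indeed, for $x_0\in\Omega$, the state-independent dynamics $V(x_0,\cdot)$ have a gain of $j$ over $i$, by the proof of that corollary. Proposition \ref{prop:game} gives a tube and admissible boundary payoffs for them. By continuity, all small homothetic copies of this tube that contain $x_0$ trap the true dynamics. By Vitali's covering theorem, finitely many disjoint such tubes cover all of $\Omega$ but a set of small measure. Their boundary payoffs extend to one game with values in $\Pi$.

\emph{Beyond pairwise imitation.} For general dynamics, our results show that monotonicity in the wide sense is necessary for elimination, and that it rules out interior attractors. We have proved that it implies elimination only for the dynamics \eqref{eq:pair}. In general $H_{ij}$ need not increase strictly, and we have no control of it near the boundary.

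\emph{Matrix games.} As in \cite[Theorem 1]{MV}, our payoffs are nonlinear. Since they may be taken polynomial, they arise from random matching in symmetric games with finitely many players. We do not know whether two-player games always suffice.

\end{document}
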